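# Nonsymmetric (shifted) Macdonald polynomials: $q$-integral representation and combinatorial formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove $q$-integral representations for the nonsymmetric Macdonald polynomials and for their shifted (interpolation) versions, due to Knop and Sahi. For the shifted polynomials we also prove a combinatorial formula: a sum over interlacing compositions in which every term is an explicit product. Okounkov's formulas for the symmetric polynomials follow as corollaries. We end with a Pieri rule and the Jack limit.

## §1 Introduction

A Schur polynomial $s_\lambda(x_1,\dots,x_n)$ can be assembled from Schur polynomials in $n-1$ variables in two ways. One can sum over the partitions that interlace $\lambda$, which leads to the sum over tableaux. Or one can integrate over the variables that interlace $x$, which leads to the ratio of determinants.

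Okounkov [O1] extended the second construction to the Macdonald polynomials $P_\lambda$, and both constructions to the shifted Macdonald polynomials $P^*_\lambda$. We write $P^*_\lambda$ in the variables in which it is symmetric, so our $x_i$ is his $x_it^{1-i}$. His combinatorial formula then reads

$$P^*_\lambda(x)=\sum_T\psi_T\prod_{s\in\lambda}\bigl(x_{T(s)}-t^{1-T(s)}\chi(s)\bigr).\tag{1.1}$$

Here $T$ runs over the reverse tableaux on $\lambda$ with entries at most $n$, $\psi_T$ is Macdonald's weight, and $\chi(s)=q^{j-1}t^{1-i}$ for a square $s=(i,j)$.

The polynomials $P_\lambda$ and $P^*_\lambda$ are symmetrizations of finer objects indexed by compositions. These are the nonsymmetric Macdonald polynomials $E_\lambda$ and the interpolation polynomials $E^*_\lambda$ of Knop [K] and Sahi [S1]. They form bases of the whole polynomial ring.

We show that Theorems I–III of [O1] already hold before symmetrization. Our Theorems I and II give a single $q$-integral operator, with a product kernel, which for every composition $\mu$ takes $E_\mu$ to a multiple of $E_{(\mu,0)}$ and, after a dilation, $E^*_\mu$ to a multiple of $E^*_{(\mu,0)}$. Our Theorem III gives, for every composition $\lambda$,

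$$E^*_\lambda(x)=\sum_{\pi}R(\pi)\,\psi_T\prod_{s\in\lambda^+}\bigl(x_{T(s)}-t^{1-T(s)}\chi(s)\bigr).\tag{1.2}$$

The sum is over chains $\pi$ of interlacing compositions that start at $\lambda$. The tableau $T$ is obtained by sorting each member of $\pi$, and $R(\pi)$ is an explicit product of factors $(1-q^\alpha t^\beta)^{\pm1}$. The three theorems imply their symmetric counterparts (Corollary 4.3 and Remark 5.3).

Okounkov's results have been extended to type $BC_n$ [O2], to elliptic functions [R], and to a wider family of branching rules [LW]. All of these extensions concern symmetric functions. Ben Dali and Williams [BW] gave a formula by signed multiline queues for $P^*_\lambda$ and for the interpolation ASEP polynomials. The latter form a different basis, which agrees with the $E^*_\lambda$ when the index is a partition (in their ordering of the variables).

Two other lines of work are closer to ours. First, Sawyer [Sw] gave a reduction formula in the rank for the Dunkl kernel of type $A$, following rank two formulas of Amri [A] and Graczyk–Sawyer [GS]; see also [AB]. These formulas suggested the shape of our integral. Its kernel is the Mimachi–Noumi kernel [MN] with $t$ inverted and the variables rescaled. Second, Mironov, Morozov and Popolitov [MMP] found that the branching coefficients of the homogeneous polynomials $E_\lambda$ factor, and gave explicit expressions for them. We therefore do not claim the factorization in Proposition 5.1 as new. We prove that proposition in full, in the form we need, and we have not compared our expression with theirs term by term. As far as we know, Theorems I–III are new.

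Three devices come from [O1]: moving the limits of integration across zeros of the kernel, evaluating the integral at the interpolation nodes, and counting zeros of branching coefficients. The additional point is that our kernel has just enough extra zeros to select the nonsymmetric nodes among all rearrangements of the symmetric ones. As a result, no difference operator has to be commuted with the integral.

The integral representations are proved in §3 and symmetrized in §4. The combinatorial formula is proved in §5. A Pieri rule is derived in §6 and the Jack limit in §7.

## §2 Notations

Throughout, $0<q,t<1$ and $t=q^\theta$. Put

$$(u)_\infty=\prod_{s\ge0}(1-q^su),\qquad (u)_r=\frac{(u)_\infty}{(q^ru)_\infty},\qquad B_q(r,\theta)=\frac{(1-q)(q)_{\theta-1}}{(q^r)_\theta},$$

$$\int_v^u g(y)\,d_qy=(1-q)\sum_{s\ge0}\bigl(q^su\,g(q^su)-q^sv\,g(q^sv)\bigr).$$

For $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_{n-1})$ write

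$$V(x)=\prod_{i<j}(x_i-x_j),\qquad \int_{y\prec x}d_qy=\int_{x_2}^{x_1}d_qy_1\cdots\int_{x_n}^{x_{n-1}}d_qy_{n-1},$$

$$\operatorname{Alt}F(y)=\sum_{\sigma\in S_{n-1}}\operatorname{sgn}(\sigma)\,F(y_{\sigma(1)},\dots,y_{\sigma(n-1)}).$$

**Compositions.** Let $\lambda\in\mathbb N^n$, and let $\lambda^+$ be its decreasing rearrangement. The *height* of the position $b$ is $\lambda_b-b/n$. List the positions $b_1,\dots,b_n$ by decreasing height, so that larger parts come first and equal parts are read from left to right. Let $\varepsilon(\lambda)$ be the sign of this list, and define the node $\bar\lambda$ by

$$\bar\lambda_{b_i}=q^{\lambda_i^+}t^{1-i}.$$

In particular $\bar0=(1,t^{-1},t^{-2},\dots)$, its length being clear from the context. Put $\Phi\lambda=(\lambda_2,\dots,\lambda_n,\lambda_1+1)$.

For partitions, $\gamma\prec\lambda$ means $\lambda_1\ge\gamma_1\ge\lambda_2\ge\dots\ge\gamma_{n-1}\ge\lambda_n$. For compositions, let $m\in\{1,n\}$ and $J_m=\{1,\dots,n\}\setminus\{m\}$. Index the parts of $\nu\in\mathbb N^{n-1}$, and the coordinates of $\bar\nu$, by $J_m$. Let $a_1,\dots,a_{n-1}\in J_m$ be the list of positions of $\nu$. We write $\nu\prec_m\lambda$ if the numbers $\nu_a-a/n$ interlace the numbers $\lambda_b-b/n$. Equivalently, $\nu^+\prec\lambda^+$ and, for all $i$,

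$$\nu_i^+=\lambda_i^+\ \Rightarrow\ a_i\ge b_i,\qquad\qquad \nu_i^+=\lambda_{i+1}^+\ \Rightarrow\ a_i\le b_{i+1}.\tag{2.1}$$

In products below, $a,a'$ range over $J_m$ and $b,i,j$ over $1,\dots,n$, unless indicated otherwise.

**The polynomials.** We follow the conventions of [K, S2] and use the following known facts.

**(F1)** [K, Theorems 2.2–2.4, 3.9 and §5]. A polynomial of degree $\le d$ is determined by its values at the nodes $\bar\eta$ with $|\eta|\le d$. There is a unique polynomial $E^*_\lambda$ of degree $|\lambda|$, with coefficient $1$ at $x^\lambda$, that vanishes at $\bar\eta$ for $|\eta|\le|\lambda|$, $\eta\ne\lambda$. It does not vanish at $\bar\lambda$, and its top homogeneous part is $E_\lambda$. The same statements for symmetric polynomials and partitions define $P^*_\lambda$, with top part $P_\lambda$. The coefficients of $E^*_\lambda$ are rational in $q,t$. Their denominators are products of a monomial and factors $1-q^\alpha t^\beta$ with $\alpha,\beta\ge1$.

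**(F2)** [K, §2], [S2, Lemma 2.2]. We have

$$E^*_{(\mu,0)}(x_1,\dots,x_{n-1},t^{1-n})=E^*_\mu(x_1,\dots,x_{n-1}),$$

$$E^*_{\Phi\lambda}(x_2,\dots,x_n,qx_1)=q^{\lambda_1}(qx_1-t^{1-n})\,E^*_\lambda(x).$$

**(F3)** [K, Theorem 4.5]. $E^*_\lambda(\bar\eta)=0$ unless $\lambda^+\subseteq\eta^+$.

**(F4)** [S2, Lemma 2.2], [K, §3]. Let $s_i$ exchange $x_i$ and $x_{i+1}$, and put $H_i=t+\frac{x_i-tx_{i+1}}{x_i-x_{i+1}}(s_i-1)$. If $\lambda_i>\lambda_{i+1}$, then

$$E_\lambda=\Bigl(H_i+\frac{1-t}{1-\bar\lambda_i/\bar\lambda_{i+1}}\Bigr)E_{s_i\lambda}.$$

If $\lambda$ is weakly increasing, then $E_\lambda-x^\lambda$ contains only monomials $x^\eta$ with $\eta^+<\lambda^+$ in the dominance order.

**(F5)** Duality [C], [M, VI (6.6)]. We have $E_\lambda(\bar\eta)/E_\lambda(\bar0)=E_\eta(\bar\lambda)/E_\eta(\bar0)$, and the same holds for $P_\lambda,P_\eta$. The denominators are nonzero.

**(F6)** [M, VI.7]. We have $P_\lambda(x)=\sum_{\gamma\prec\lambda}\psi_{\lambda/\gamma}\,x_n^{|\lambda|-|\gamma|}P_\gamma(x_1,\dots,x_{n-1})$, where $\psi_{\lambda/\gamma}$ is the explicit product [M, VI (6.24)]. The weight $\psi_T$ is the product of these coefficients over the horizontal strips of $T$.

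## §3 $q$-Integral representation

Let $n\ge2$. For $y=(y_a)_{a\in J_m}$ put

$$K_m(x,y)=\prod_{a<b}(qy_a/x_b)_\theta\prod_a(qy_a/x_a)_{\theta-1}\prod_{a>b}(y_a/x_b)_\theta,\qquad W(x)=\prod_{i<j}(qx_i/x_j)_\theta\,(x_j/x_i)_\theta.$$

Equivalently,

$$K_m(x,y)=\prod_{a,b}(qy_a/x_b)_{\theta-1}\prod_{a<b}(1-ty_a/x_b)\prod_{a>b}(1-y_a/x_b).\tag{3.1}$$

For a polynomial $f(y_1,\dots,y_{n-1})$ and a composition $\mu\in\mathbb N^{n-1}$ define

$$(If)(x)=\frac1{x_1\cdots x_{n-1}\,W(x)}\int_{y\prec x}\operatorname{Alt}\bigl[f(y)K_n(x,y)\bigr]\,d_qy,$$

$$C(\mu)=\prod_{i=1}^{n-1}B_q\bigl(\mu_i^++(n-i)\theta+1,\ \theta\bigr).$$

In the two theorems, the $x_i$ are nonzero and $x_i/x_j\notin q^{\mathbb Z}\cup tq^{\mathbb Z}$ for $i\ne j$.

**Theorem I.** *For every composition $\mu\in\mathbb N^{n-1}$,*

$$I\bigl[E_\mu(y)\bigr]=C(\mu)\,E_{(\mu,0)}(x).\tag{3.2}$$

**Theorem II.** *For every composition $\mu\in\mathbb N^{n-1}$,*

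$$I\bigl[E^*_\mu(ty)\bigr]=t^{|\mu|}\,C(\mu)\,E^*_{(\mu,0)}(x).\tag{3.3}$$

These formulas produce every $E_\lambda$ and $E^*_\lambda$. If $\lambda_n=0$ they lower $n$, and if $\lambda_n>0$ then (F2) lowers $|\lambda|$.

As in [O1], it is enough to treat integer $\theta$. Indeed, fix $q$ and $x$, and let $t$ vary in the unit disc. The integral is a series over points with $y_a\in x_cq^{\mathbb N}$, whose terms carry the factor $y_1\cdots y_{n-1}$. On these points the kernel is bounded, locally uniformly in $t$, away from the finitely many values $t=q^{-s}x_b/x_c$, $s\ge0$, that lie in the disc. The factor $1/W$ is entire in $t$. By (F1), after multiplication by a power of $t$, both sides of (3.2) and (3.3) are therefore holomorphic in the disc minus a finite set not containing $0$. The points $t=q,q^2,\dots$ accumulate at $0$.

So let $\theta\in\{1,2,\dots\}$ for the rest of this section. By (3.1), $K_m(x,y)=0$ in each of the following cases:

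- (Z1) $y_a=q^{-r}x_b$ for some $a,b$ and $1\le r\le\theta-1$;
- (Z2) $ty_a=x_b$ for some $a<b$;
- (Z3) $y_a=x_b$ for some $a>b$.

**Lemma 3.1** ([O1, Lemma 3.2]). *If $G(y)$ is a skew-symmetric polynomial, then $\int_{y\prec u}G\,d_qy$ is a skew-symmetric polynomial in $u_1,\dots,u_n$.*

*Proof.* For $G=\det(y_i^{r_j})$ the integral is a constant multiple of the $n\times n$ determinant with rows $(u_i^{r_1+1},\dots,u_i^{r_{n-1}+1},1)$. ∎

Thus we may permute the limits of integration, keeping the integrand fixed, at the cost of a sign.

**Proposition 3.2.** *The operator $I$ takes homogeneous polynomials to homogeneous polynomials of the same degree.*

*Proof.* Put

$$\tilde K=\frac{(x_1\cdots x_n)^{(n-1)\theta}}{x_1\cdots x_{n-1}}\,K_n,\qquad \tilde W=(x_1\cdots x_n)^{(n-1)\theta}\,W.$$

Then $\tilde K$ is a homogeneous polynomial in $(x,y)$ of degree $n(n-1)\theta-(n-1)$. Up to a constant, $\tilde W$ is the product of the $n(n-1)\theta$ pairwise nonproportional forms

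$$x_j-q^sx_i,\qquad i<j,\quad 1-\theta\le s\le\theta.\tag{3.4}$$

Integration raises the degree by $n-1$. So it suffices to show that the polynomial $\int_{y\prec x}\operatorname{Alt}[f\tilde K]\,d_qy$ vanishes when $x_j=q^sx_i$.

Permute the limits so that the first integral runs between $x_i$ and $x_j$. This integral is then a finite sum. It is empty if $s=0$. It runs over the points $q^{-r}x_i$ with $1\le r\le-s$ if $s<0$, and over the points $q^{-r}x_j$ with $1\le r\le s$ if $s>0$.

In each term of $\operatorname{Alt}$, some argument $y_a$ of $\tilde K$ is equal to this point. The term vanishes by (Z1) unless $s=r=\theta$. In that case $y_a=x_i=x_j/t$. Since $i<j$, we have $a<j$ or $a>i$, and the term vanishes by (Z2) or (Z3). ∎

Next we evaluate $If$ at the nodes. Note that $W(\bar\lambda)\ne0$. Indeed, for $i<j$ we have $\bar\lambda_j/\bar\lambda_i=q^e$, where $e\ge\theta+1$ if $\lambda_j>\lambda_i$ and $e\le-\theta$ otherwise. So no form (3.4) vanishes at $\bar\lambda$. For $\nu\prec_m\lambda$ put

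$$k_m(\lambda,\nu)=(q-1)^{n-1}\varepsilon(\lambda)\varepsilon(\nu)\,\frac{K_m(x,y)}{W(x)}\prod_{a\in J_m}\frac{y_a}{x_a},\qquad x=\bar\lambda,\quad y=\bar\nu/t.\tag{3.5}$$

**Proposition 3.3.** *For every $\lambda\in\mathbb N^n$,*

$$(If)(\bar\lambda)=\sum_{\nu\prec_n\lambda}k_n(\lambda,\nu)\,f(\bar\nu/t).$$

*Proof.* Let $x=\bar\lambda$. Replace the limits $x_i$ by $u_i=x_{b_i}=q^{\lambda_i^+}t^{1-i}$, which produces the sign $\varepsilon(\lambda)$. The integral $\int_{u_{i+1}}^{u_i}g\,d_qy$ equals $q-1$ times the sum of $yg(y)$ over

$$y=q^{\gamma_i}t^{-i},\qquad \lambda_{i+1}^+\le\gamma_i\le\lambda_i^++\theta-1.$$

By (Z1), the values $\gamma_i>\lambda_i^+$ contribute nothing. What remains is a sum over partitions $\gamma\prec\lambda^+$.

Now expand $\operatorname{Alt}$. We get a signed sum over the orderings $(a_1,\dots,a_{n-1})$ of $J_n$, in which $fK_n$ is evaluated at $y_{a_i}=q^{\gamma_i}t^{-i}$. Consider a nonzero term.

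- If $\gamma_i=\lambda_i^+$, then $ty_{a_i}=x_{b_i}$, so $a_i\ge b_i$ by (Z2).
- If $\gamma_i=\lambda_{i+1}^+$, then $y_{a_i}=x_{b_{i+1}}$, so $a_i\le b_{i+1}$ by (Z3).
- If $\gamma_i=\gamma_{i+1}$, then both equal $\lambda^+_{i+1}$, so $a_i\le b_{i+1}\le a_{i+1}$.

Define $\nu$ by $\nu_{a_i}=\gamma_i$. The third statement says that $(a_i)$ is the list of positions of $\nu$. Hence $ty=\bar\nu$, and the sign of the term is $\varepsilon(\nu)$. The first two statements are (2.1). Conversely, every $\nu\prec_n\lambda$ comes from exactly one pair $(\gamma,(a_i))$. ∎

**Lemma 3.4.** *We have $k_n((\mu,0),\mu)=t^{|\mu|}C(\mu)$.*

*Proof.* Here $x=(\bar\mu,t^{1-n})$ and $y_a=x_a/t$, and the two signs in (3.5) cancel. We use

$$(qA/t)_\theta=(-A)^\theta q^{-\theta(\theta-1)/2}(1/A)_\theta,\qquad (A/t)_\theta=(-A)^\theta q^{-\theta(\theta+1)/2}(q/A)_\theta,$$

$$(q/t)_{\theta-1}=(-1)^{\theta-1}q^{-\theta(\theta-1)/2}(q)_{\theta-1}.$$

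Each pair $i<j<n$ contributes

$$\frac{(qx_i/tx_j)_\theta\,(x_j/tx_i)_\theta}{(qx_i/x_j)_\theta\,(x_j/x_i)_\theta}=t^{-\theta}.$$

Each $a<n$ contributes, with $A=x_a/x_n$,

$$\frac{q-1}{t}\cdot\frac{(q/t)_{\theta-1}\,(qA/t)_\theta}{(qA)_\theta\,(1/A)_\theta}=t^{-\theta}A^\theta\,\frac{(1-q)(q)_{\theta-1}}{(qA)_\theta}.$$

As $a$ varies, $A$ runs through the numbers $q^{\mu_i^+}t^{n-i}$. The fractions on the right therefore multiply to $C(\mu)$, and $\prod A^\theta=t^{|\mu|}t^{\theta n(n-1)/2}$. The last power cancels the $n(n-1)/2$ factors $t^{-\theta}$. ∎

*Proof of Theorems I and II.* Let $F$ be the left side of (3.3). By Proposition 3.2 it is a polynomial of degree at most $|\mu|$. By Proposition 3.3,

$$F(\bar\lambda)=\sum_{\nu\prec_n\lambda}k_n(\lambda,\nu)\,E^*_\mu(\bar\nu).$$

Suppose $|\lambda|\le|\mu|$. Every $\nu$ in the sum has $|\nu|\le|\lambda|$, so only $\nu=\mu$ can contribute.

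If $\mu\prec_n\lambda$, then $\lambda^+=(\mu^+,0)$, and (2.1) gives $a_i\ge b_i$ for all $i<n$. The $a_i$ exhaust $\{1,\dots,n-1\}$, and the $b_i$ are distinct positive integers. Hence $a_i=b_i$ for all $i<n$, that is, $\lambda=(\mu,0)$. Conversely, $\mu\prec_n(\mu,0)$.

So $F$ is a multiple of $E^*_{(\mu,0)}$, by (F1). By (F2), $E^*_{(\mu,0)}$ takes the value $E^*_\mu(\bar\mu)$ at its own node. The multiple is therefore $k_n((\mu,0),\mu)$, and Lemma 3.4 gives (3.3). Taking top homogeneous parts gives (3.2). ∎

**Example 3.5.** Let $n=2$, $t=q$ and $\mu=(1)$. Then $K_2=1-qy/x_2$ and $x_1W=(x_1-x_2)(1-qx_1/x_2)$. Integrating $yK_2$ gives

$$I[y]=\frac1{1+q+q^2}\Bigl(x_1+\frac{x_2}{1+q}\Bigr)=B_q(3,1)\,E_{(1,0)}(x).$$

## §4 Symmetrization

Put

$$U_nf=\sum_{w\in S_n}w\Bigl[f\prod_{i<j}\frac{x_j-tx_i}{x_j-x_i}\Bigr],\qquad c_\lambda=\prod_{i<j,\ \lambda_i\ge\lambda_j}\frac{1-t\bar\lambda_i/\bar\lambda_j}{1-\bar\lambda_i/\bar\lambda_j}.$$

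The operator $U_n$ takes polynomials to symmetric polynomials and preserves homogeneous degree. For the zero composition, $c_0=[n]_t!=\prod_{j=1}^n[j]_t$, where $[j]_t=(1-t^j)/(1-t)$. The next lemma is standard; we include a proof to fix the constants.

**Lemma 4.1.** *We have $U_nE^*_\lambda=c_\lambda P^*_{\lambda^+}$, $\ U_nE_\lambda=c_\lambda P_{\lambda^+}$, and $E_\lambda(\bar0)=c_\lambda P_{\lambda^+}(\bar0)/[n]_t!$.*

*Proof.* If a rearrangement of a node is not itself a node, then $x_j=tx_i$ for some $i<j$. So $(U_nf)(\bar\eta)$ is a combination of the values $f(\bar\zeta)$ with $\zeta^+=\eta^+$. By (F1), $U_nE^*_\lambda=cP^*_{\lambda^+}$ for some constant $c$, and then $U_nE_\lambda=cP_{\lambda^+}$. We must show that $c=c_\lambda$.

Suppose $\lambda$ is weakly increasing. Expanding in the region $|x_1|\gg\dots\gg|x_n|$ shows that $U_nx^\eta$ contains only monomials dominated by $\eta^+$. So, by (F4), $c$ is the coefficient of $x^{\lambda^+}$ in $U_nx^\lambda$. This is an unnormalized Hall–Littlewood polynomial, and the coefficient is $\prod[r]_t!$, taken over the multiplicities $r$ of the parts of $\lambda$, zero included [M, III.1]. This product equals $c_\lambda$.

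Next, $U_nH_i=tU_n$, because $(H_i-t)f\cdot\prod_{k<l}(x_l-tx_k)$ is symmetric in $x_i$ and $x_{i+1}$. By (F4), passing from $s_i\lambda$ to $\lambda$ with $\lambda_i>\lambda_{i+1}$ multiplies $c$ by $(1-tu)/(1-u)$, where $u=\bar\lambda_i/\bar\lambda_{i+1}$. It multiplies $c_\lambda$ by the same factor.

The last formula follows from $(U_nf)(\bar0)=c_0f(\bar0)$. ∎

Okounkov's operator on symmetric polynomials is

$$(I^{\rm sym}f)(x)=\frac1{V^\theta(x)}\int_{y\prec x}f(y)V(y)\prod_{a,b}(qy_a/x_b)_{\theta-1}\,d_qy,\qquad V^\theta(x)=V(x)\prod_{i\ne j}(qx_i/x_j)_{\theta-1}.$$

**Proposition 4.2.** *For $\theta=1,2,\dots$ we have $U_n\,I=I^{\rm sym}\,U_{n-1}$.*

*Proof.* For $b=1,\dots,n$ put $\varphi_b(u)=\prod_{a<b}(u-ty_a)\prod_{a>b}(u-y_a)$, where $a\in J_n$. By (3.1),

$$If=\frac1{V^\theta(x)\prod_{i<j}(x_j-tx_i)}\int_{y\prec x}\operatorname{Alt}\Bigl[f(y)\prod_b\varphi_b(x_b)\Bigr]\prod_{a,b}(qy_a/x_b)_{\theta-1}\,d_qy.$$

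Apply $U_n$. The product $\prod_{i<j}(x_j-tx_i)$ cancels. Both $V^\theta$ and the domain of integration are skew-symmetric in $x$. Hence $\prod_b\varphi_b(x_b)$ is replaced by

$$\delta(y)=\frac{\det[\varphi_b(x_i)]}{\prod_{i<j}(x_j-x_i)}.$$

This is the determinant of the coefficients of $\varphi_1,\dots,\varphi_n$ in the basis $1,u,\dots,u^{n-1}$. Its evaluation is a case of Krattenthaler's lemma [Kr], and can be done directly as follows.

The polynomial $\varphi_n$ is monic of degree $n-1$, and the others have degree $n-2$. So $\delta$ is also the analogous ratio of size $n-1$, formed from $\varphi_1,\dots,\varphi_{n-1}$ at any $n-1$ points. Take the points $y_1,\dots,y_{n-1}$. Since $\varphi_b(y_i)=0$ for $i>b$, the matrix is triangular, and

$$\delta(y)=V(y)\prod_{a<a'}\frac{y_{a'}-ty_a}{y_{a'}-y_a}.$$

Therefore $\operatorname{Alt}[f\delta]=V(y)\,U_{n-1}f$. ∎

**Corollary 4.3** ([O1, Theorems I and II]). *For a partition $\mu$ with at most $n-1$ parts, put $C^{\rm sym}(\mu)=\prod_{i<n}B_q(\mu_i+(n-i)\theta,\theta)$. Then*

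$$I^{\rm sym}[P_\mu(y)]=C^{\rm sym}(\mu)P_\mu(x),\qquad I^{\rm sym}[P^*_\mu(ty)]=t^{|\mu|}C^{\rm sym}(\mu)P^*_\mu(x).$$

*Proof.* For integer $\theta$, apply $U_n$ to (3.2) and (3.3), and use Lemma 4.1 and Proposition 4.2. The constant that results is $C(\mu)c_{(\mu,0)}/c_\mu$. We have

$$\frac{c_{(\mu,0)}}{c_\mu}=\prod_{i<n}\frac{1-q^{\mu_i}t^{n-i+1}}{1-q^{\mu_i}t^{n-i}},\qquad B_q(r+1,\theta)\,\frac{1-tq^r}{1-q^r}=B_q(r,\theta),$$

so this constant is $C^{\rm sym}(\mu)$. General $\theta$ follows by continuation, as in §3. ∎

## §5 Combinatorial formula

For $\nu\prec_m\lambda$ put

$$R_m(\lambda,\nu)=\frac{\displaystyle\prod_{a<b}\bigl(1-\bar\nu_a/\bar\lambda_b\bigr)\prod_{a>b}\bigl(1-t\bar\lambda_b/\bar\nu_a\bigr)}{\displaystyle\prod_{i<j}\bigl(1-t^{[\lambda_i<\lambda_j]}\,\bar\lambda_i/\bar\lambda_j\bigr)\prod_{a<a'}\bigl(1-t^{[\nu_a\ge\nu_{a'}]}\,\bar\nu_a/\bar\nu_{a'}\bigr)}.\tag{5.1}$$

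A bracket in an exponent equals $1$ if the inequality holds and $0$ otherwise. No factor of the denominator vanishes for $0<q,t<1$. For partitions $\gamma\subseteq\kappa$ put

$$\langle z\rangle_{\kappa/\gamma}=\prod_{s\in\kappa/\gamma}\bigl(z-\chi(s)\bigr).$$

**Theorem III.** *For every composition $\lambda\in\mathbb N^n$,*

$$E^*_\lambda(x_1,\dots,x_n)=\sum_{\nu\prec_1\lambda}\psi_{\lambda^+/\nu^+}\,R_1(\lambda,\nu)\;t^{-|\nu|}\,\langle x_1\rangle_{\lambda^+/\nu^+}\,E^*_\nu(tx_2,\dots,tx_n).\tag{5.2}$$

For $n=1$ this says that $E^*_r(x)=(x-1)(x-q)\cdots(x-q^{r-1})$, which is clear. To iterate (5.2), consider the chains

$$\pi=\bigl(\lambda=\lambda^{(1)}\succ_1\lambda^{(2)}\succ_1\dots\succ_1\lambda^{(n)}\succ_1\lambda^{(n+1)}=\emptyset\bigr),\qquad\lambda^{(k)}\in\mathbb N^{n-k+1}.$$

Put $R(\pi)=\prod_kR_1(\lambda^{(k)},\lambda^{(k+1)})$. Let $T$ be the reverse tableau on $\lambda^+$ whose entry is $k$ on $(\lambda^{(k)})^+/(\lambda^{(k+1)})^+$. A square with entry $k$ receives the factor $t^{1-k}(t^{k-1}x_k-\chi(s))$. So iterating (5.2) gives exactly (1.2).

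We first find the top homogeneous part of (5.2). The idea is that duality turns the integral at the nodes into a branching rule; compare [OO] for symmetric Jack polynomials.

**Proposition 5.1.** *For $m=1$ and for $m=n$,*

$$E_\lambda(x)=\sum_{\nu\prec_m\lambda}\psi_{\lambda^+/\nu^+}\,R_m(\lambda,\nu)\,x_m^{|\lambda|-|\nu|}\,E_\nu\bigl((x_a)_{a\in J_m}\bigr).\tag{5.3}$$

*Proof.* Both sides are rational in $q$ and $t$, so we may assume $\theta\in\{1,2,\dots\}$.

*Step 1: duality.* Let $\kappa\in\mathbb N^n$. Theorem I and Proposition 3.3 give

$$C(\mu)E_{(\mu,0)}(\bar\kappa)=t^{-|\mu|}\sum_{\nu\prec_n\kappa}k_n(\kappa,\nu)E_\mu(\bar\nu).$$

Divide by the same equality for $\kappa=0$, in which only $\nu=0$ occurs. Then apply (F5) on both sides. We obtain

$$\frac{E_\kappa(z,t^{1-n})}{E_\kappa(\bar0)}=\sum_{\nu\prec_n\kappa}\frac{k_n(\kappa,\nu)}{k_n(0,0)}\,\frac{E_\nu(z)}{E_\nu(\bar0)}\tag{5.4}$$

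for $z=\bar\mu$. Since $\mu$ is arbitrary, (5.4) holds for all $z$ by (F1).

Now do the same with $I^{\rm sym}$. The first paragraph of the proof of Proposition 3.3 shows that $(I^{\rm sym}f)(\bar\kappa)=\sum_{\gamma\prec\kappa}k(\kappa,\gamma)f(\bar\gamma/t)$ for every partition $\kappa$. Here

$$k(\lambda^+,\nu^+)=(q-1)^{n-1}\varepsilon(\lambda)\varepsilon(\nu)\,\frac{V(y)\prod_{a,b}(qy_a/x_b)_{\theta-1}}{V^\theta(x)}\prod_ay_a,\qquad x=\bar\lambda,\quad y=\bar\nu/t;$$

the right side depends only on $\lambda^+$ and $\nu^+$. By Corollary 4.3 and (F5), the analog of (5.4) holds for the polynomials $P$ with the coefficients $k$. Comparing it with (F6), we get

$$\frac{k(\kappa,\gamma)}{k(0,0)}\,\frac{P_\kappa(\bar0)}{P_\gamma(\bar0)}=t^{(1-n)(|\kappa|-|\gamma|)}\,\psi_{\kappa/\gamma}.\tag{5.5}$$

*Step 2: comparison of the kernels.* Let $x=\bar\lambda$, $w=\bar\nu$ and $y=w/t$. Put

$$S_m(\lambda,\nu)=\frac{\prod_{a<b}(1-w_a/x_b)\prod_{a>b}(1-tx_b/w_a)}{\prod_{i<j}(1-tx_i/x_j)\prod_{a<a'}(1-w_a/w_{a'})}=\frac{c_\nu}{c_\lambda}\,R_m(\lambda,\nu).$$

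We have

$$\frac{V^\theta(x)}{W(x)}=\frac{\prod_ix_i^{n-i}}{\prod_{i<j}(1-tx_i/x_j)},$$

$$1-\frac{y_a}{x_b}=-\frac{w_a}{tx_b}\Bigl(1-\frac{tx_b}{w_a}\Bigr),\qquad y_a-y_{a'}=-\frac{w_{a'}}t\Bigl(1-\frac{w_a}{w_{a'}}\Bigr).$$

Together with (3.1) and (3.5), these give $k_m(\lambda,\nu)=M_m\,S_m(\lambda,\nu)\,k(\lambda^+,\nu^+)$, where

$$M_m=\frac{\prod_ix_i^{n-i}}{\prod_ax_a}\cdot\frac{\prod_{a>b}(-w_a/tx_b)}{\prod_{a<a'}(-w_{a'}/t)}.$$

Counting exponents, we find

$$M_n=1,\qquad M_1=\prod_{a=2}^n\Bigl(-\frac{w_a}{tx_a}\Bigr)=(-1)^{n-1}q^{|\nu|-|\lambda|}\,\bar\lambda_1.$$

Also $S_n(0,0)=\prod_{a<n}(1-t^{n-a})/(1-t^{n-a+1})=1/[n]_t$. By Lemma 4.1,

$$\frac{E_\lambda(\bar0)}{E_\nu(\bar0)}=\frac{c_\lambda}{[n]_t\,c_\nu}\,\frac{P_{\lambda^+}(\bar0)}{P_{\nu^+}(\bar0)}.$$

Combining these formulas with (5.5), we obtain

$$\frac{k_m(\lambda,\nu)}{k_n(0,0)}\,\frac{E_\lambda(\bar0)}{E_\nu(\bar0)}=M_m\,t^{(1-n)(|\lambda|-|\nu|)}\,\psi_{\lambda^+/\nu^+}\,R_m(\lambda,\nu).\tag{5.6}$$

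For $m=n$, (5.4) and (5.6) give (5.3) at $x_n=t^{1-n}$. By homogeneity, (5.3) holds for all $x_n$.

*Step 3: the case $m=1$.* Take $\kappa=\Phi\lambda$ in (5.4). Passing from $\lambda$ to $\kappa$ raises every height by $1/n$, and so does moving $\nu$ from $J_1$ to $J_n$. Hence $\nu\prec_n\kappa$ if and only if $\nu\prec_1\lambda$. Moreover,

$$\varepsilon(\kappa)=(-1)^{n-1}\varepsilon(\lambda),\qquad\bar\kappa=(\bar\lambda_2,\dots,\bar\lambda_n,q\bar\lambda_1).$$

The definitions of $W$ and $K_m$ now give $W(\bar\kappa)=W(\bar\lambda)$ and $K_n(\bar\kappa,y)=K_1(\bar\lambda,y)$. Therefore

$$k_n(\kappa,\nu)=(-1)^{n-1}k_1(\lambda,\nu).\tag{5.7}$$

The top part of (F2) is

$$E_\kappa(x_2,\dots,x_n,qx_1)=q^{\lambda_1+1}x_1E_\lambda(x).\tag{5.8}$$

Let $\eta=(0,\dots,0,1)$, so that $E_\eta=x_n$ and $\bar\eta=(t^{-1},\dots,t^{1-n},q)$. By (5.8), $E_\kappa(\bar\eta)=q^{\lambda_1+1}E_\lambda(\bar0)$. By (F5), $E_\kappa(\bar\eta)=qt^{n-1}\bar\lambda_1E_\kappa(\bar0)$. Using these two values and (5.8) once more, the left side of (5.4) becomes

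$$\bar\lambda_1\,E_\lambda(t^{1-n}/q,\,z)/E_\lambda(\bar0).$$

By (5.7) and (5.6), equation (5.4) is then (5.3) with $m=1$ and $x_1=t^{1-n}/q$. Homogeneity finishes the proof. ∎

Now we turn to the lower degree terms. Fix $\lambda$ and expand

$$E^*_\lambda(z,w/t)=\sum_{\nu\in\mathbb N^{n-1}}f_\nu(z)\,E^*_\nu(w),\qquad\deg f_\nu\le|\lambda|-|\nu|.\tag{5.9}$$

For a composition $\nu$ with $n-1$ parts we set $\nu^+_n=0$.

**Lemma 5.2.** *If $1\le i\le n$ and $\nu_i^+\le j<\lambda_i^+$, then $f_\nu(q^jt^{1-i})=0$.*

*Proof.* Fix $i$ and $j<\lambda_i^+$. Put

$$z=q^jt^{1-i},\qquad g(w)=E^*_\lambda(z,w/t),\qquad \mathcal S=\{\nu\in\mathbb N^{n-1}:\nu_i^+\le j\}.$$

We claim that $g(\bar\nu)=0$ for $\nu\in\mathcal S$. Let $A=\{a_1,\dots,a_{i-1}\}$ be the first $i-1$ positions in the list of $\nu$. For an integer $N>j$, add $N$ to the parts of $\nu$ in $A$, and put a part $j$ in front. Call the resulting composition $\eta$.

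The parts of $\eta$ in $A$ exceed $j$. Its other parts are at most $j$, and the new part is the leftmost. So the new part is the $i$-th in the list of $\eta$, and

$$\bar\eta_1=z,\qquad\bar\eta_a=q^N\bar\nu_a\quad(a\in A),\qquad\bar\eta_a=\bar\nu_a/t\quad(a\in J_1\setminus A).$$

Since $\eta_i^+=j<\lambda_i^+$, (F3) gives $E^*_\lambda(\bar\eta)=0$. This expression is a polynomial in $q^N$ with infinitely many zeros. So we may replace $q^N$ by $1/t$, which proves the claim.

Now use induction on $|\nu|$ for $\nu\in\mathcal S$. By the claim,

$$\sum_\zeta f_\zeta(z)E^*_\zeta(\bar\nu)=0.$$

By (F3), only those $\zeta$ with $\zeta^+\subseteq\nu^+$ contribute, and they lie in $\mathcal S$. The terms with $|\zeta|<|\nu|$ vanish by induction. The terms with $|\zeta|=|\nu|$ and $\zeta\ne\nu$ vanish by (F1). Hence $f_\nu(z)E^*_\nu(\bar\nu)=0$, and so $f_\nu(z)=0$. ∎

*Proof of Theorem III.* Both sides are rational in $q$ and $t$, so we may assume that the numbers $q^jt^{1-i}$ are distinct. Lemma 5.2 gives $\sum_i\max(\lambda_i^+-\nu_i^+,0)$ zeros of $f_\nu$.

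If $\nu^+\not\subseteq\lambda^+$, this number exceeds $|\lambda|-|\nu|$, so $f_\nu=0$. If $\nu^+\subseteq\lambda^+$, the zeros are the $|\lambda|-|\nu|$ numbers $\chi(s)$ with $s\in\lambda^+/\nu^+$. So $f_\nu$ is a constant multiple of $\langle z\rangle_{\lambda^+/\nu^+}$.

To find the constant, compare the top homogeneous part of (5.9) with (5.3) for $m=1$. The constant is $t^{-|\nu|}\psi_{\lambda^+/\nu^+}R_1(\lambda,\nu)$ if $\nu\prec_1\lambda$, and zero otherwise. ∎

**Remark 5.3.** The factor $t^{-|\nu|}\langle x_1\rangle_{\lambda^+/\nu^+}$ depends only on $\lambda^+$ and $\nu^+$, so (5.2) extends by linearity. Let $\Psi$ be the linear map $E_\eta\mapsto E^*_\eta$. For a partition $\kappa$, let $\mathcal V_\kappa$ be the span of the $E_\eta$ with $\eta^+=\kappa$. By (5.3), every $f\in\mathcal V_\kappa$ can be written as

$$f=\sum_{\gamma\prec\kappa}x_1^{|\kappa|-|\gamma|}f_\gamma(x_2,\dots,x_n),\qquad f_\gamma\in\mathcal V_\gamma.$$

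Then (5.2) gives

$$\Psi f=\sum_{\gamma\prec\kappa}t^{-|\gamma|}\langle x_1\rangle_{\kappa/\gamma}\,(\Psi f_\gamma)(tx_2,\dots,tx_n).$$

We have $P_\kappa\in\mathcal V_\kappa$ and $\Psi P_\kappa=P^*_\kappa$ [K, §§2, 5]. So the case $f=P_\kappa$ is [O1, Theorem III], and iterating it gives (1.1).

**Example 5.4.** Let $\lambda=(1,0,0)$ and $A=(1-t)/(1-qt)$. The compositions $\nu\prec_1\lambda$ are $(0,0)$, $(1,0)$ and $(0,1)$. Their weights $\psi R_1$ are $1$, $A$ and $A(1-A)$. Since $E^*_{(1,0)}(w)=w_1-1+A(w_2-t^{-1})$ and $E^*_{(0,1)}(w)=w_2-t^{-1}$, formula (5.2) gives

$$E^*_{(1,0,0)}=(x_1-1)+A(x_2-t^{-1})+A(x_3-t^{-2}).$$

**Remark 5.5.** Unlike Macdonald's weights, ours need not be positive. For $\lambda=(1,0,3)$ and $\nu=(2,1)$,

$$\psi_{\lambda^+/\nu^+}R_1(\lambda,\nu)=-\frac{q^2t\,(1-q)^2(1-t)^2}{(1-qt)^2(1-q^2t)(1-q^2t^2)}.$$

## §6 Pieri rule

Put $\check E_\lambda(x)=E_\lambda(x;1/q,1/t)$; this is the convention used in [MN]. Theorem A of [MN] states that

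$$\prod_{i>j}\frac{(qtx_iy_j)_\infty}{(qx_iy_j)_\infty}\prod_i\frac{(qtx_iy_i)_\infty}{(x_iy_i)_\infty}\prod_{i<j}\frac{(tx_iy_j)_\infty}{(x_iy_j)_\infty}=\sum_{\lambda\in\mathbb N^n}A_\lambda\,\check E_\lambda(x)E_\lambda(y).\tag{6.1}$$

Here

$$A_\lambda=\prod_{i=1}^n\prod_{j=1}^{\lambda_i}\frac{1-q^{\lambda_i-j+1}t^{l_{ij}+1}}{1-q^{\lambda_i-j+1}t^{l_{ij}}},$$

$$l_{ij}=\#\{k>i:j\le\lambda_k\le\lambda_i\}+\#\{k<i:j\le\lambda_k+1\le\lambda_i\}.$$

Define $g_r$ by $\prod_i(tux_i)_\infty/(ux_i)_\infty=\sum_rg_r(x)u^r$. Pieri formulas for multiplication by elementary symmetric functions, which include the case $r=1$ below, were given by Baratta [B1, B2]. For $g_r$, each coefficient is a single product.

**Corollary 6.1.** *For $\nu\in\mathbb N^{n-1}$, in $n-1$ variables,*

$$g_r\,\check E_\nu=\sum_\mu\frac{A_\mu}{A_\nu}\,\psi_{\mu^+/\nu^+}\,R_n\bigl((\mu,0),\nu\bigr)\,\check E_\mu,$$

*where the sum is over $\mu\in\mathbb N^{n-1}$ with $|\mu|=|\nu|+r$ and $\nu\prec_n(\mu,0)$.*

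*Proof.* Put $x_n=0$ in (6.1). The left side becomes the same kernel in $n-1$ variables, multiplied by $\sum_rg_r(x)y_n^r$. By the top parts of (F2), the right side becomes $\sum_\mu A_\mu\check E_\mu(x)E_{(\mu,0)}(y)$. Expand $E_{(\mu,0)}(y)$ by (5.3) with $m=n$, and compare the coefficients of $y_n^rE_\nu(y_1,\dots,y_{n-1})$. ∎

## §7 Degeneration

Fix $\theta>0$. The nonsymmetric shifted Jack polynomials are the limits [K, Theorem 6.2]

$$E^*_\lambda(x;\theta)=\lim_{q\to1}(q-1)^{-|\lambda|}E^*_\lambda\bigl(1+(q-1)x;\,q,q^\theta\bigr).$$

Their top parts are the nonsymmetric Jack polynomials $E_\lambda(x;\theta)$.

The numerator and the denominator of (5.1) each have $(n-1)^2$ factors of the form $1-q^\alpha t^\beta$. So the limit of $R_1$ is obtained by replacing each such factor by $\alpha+\beta\theta$, and the same is true for $\psi$. Denote the limiting weights by $R(\pi;\theta)$ and $\psi_T(\theta)$. Then (1.2) becomes

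$$E^*_\lambda(x;\theta)=\sum_\pi R(\pi;\theta)\,\psi_T(\theta)\prod_{s=(i,j)\in\lambda^+}\bigl(x_{T(s)}-(j-1)+\theta\,(i+T(s)-2)\bigr).$$

For $\theta=1,2,\dots$ the functions $\tilde K$ and $\tilde W$ of Proposition 3.2 are polynomials in all their arguments, including $q$. So we may let $q\to1$ in Theorem I directly. The result is

$$\int_{y\prec x}\operatorname{Alt}\Bigl[E_\mu(y;\theta)\prod_{a\ne b}(x_b-y_a)\Bigr]\prod_{a,b}(x_b-y_a)^{\theta-1}\,dy=\prod_{i<n}B\bigl(\mu_i^++(n-i)\theta+1,\theta\bigr)\,\prod_{i\ne j}(x_i-x_j)^\theta\;E_{(\mu,0)}(x;\theta),$$

where $B$ is Euler's beta function. This is the counterpart, for nonsymmetric Jack polynomials, of Sawyer's formula [Sw] for the Dunkl kernel.
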